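\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathrm X}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\f}{\mathbf f}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathfrak M}
\newcommand{\data}{(\mathbf A,\mathbf a,\mathbf g)}
\newcommand{\dataK}{(\mathbf K,\mathbf a,\mathbf g)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Equilibrium vector measures of infinite dimension\\ in external fields: a direct existence proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Zorii's theorem that the Gauss variational problem for a condenser with countably many plates in a locally compact space is solvable, and that its solutions form a vaguely compact set. Under the same hypotheses we show that every sublevel set of the weighted energy is vaguely compact. The proof needs no completeness theorem and no capacitary measures. Mass cannot escape to infinity, because $n$ escaping pieces could be chosen almost orthogonal, and their sum would have mass of order $n$ but energy norm of order at most $\sqrt n$. We also recover the continuity of equilibrium measures and constants under exhaustion by compact condensers.
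\end{abstract}

\section{Introduction}

The minimization of energy in an external field is a problem of Gauss. Frostman~\cite{Fr} put it on a rigorous footing, and Ohtsuka~\cite{O} extended it to general kernels and to vector measures. Its role in approximation theory, which dates from the work of Gonchar, Rakhmanov, Mhaskar and Saff, is described in~\cite{ST}. This note concerns the infinite dimensional version treated by Zorii~\cite{Z1}, whose notation we keep.

Let $\X$ be a locally compact Hausdorff space. The space $\M$ of real Radon measures on $\X$ carries the \emph{vague} topology, that of convergence on the set $\mathrm C_0(\X)$ of compactly supported continuous functions. We write $\langle u,\nu\rangle=\int u\,d\nu$. The class $\Phi(\X)$ consists of the lower semicontinuous (l.s.c.) functions $\X\to(-\infty,\infty]$, which are required to be nonnegative if $\X$ is not compact. Fix a symmetric \emph{kernel} $\kappa\in\Phi(\X\times\X)$ and put
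\[
\kappa(x,\nu)=\int\kappa(x,y)\,d\nu(y),\qquad
\kappa(\nu,\nu_1)=\int\kappa\,d(\nu\otimes\nu_1).
\]
We assume throughout that $\kappa$ is \emph{positive definite}: $\kappa(\nu,\nu)\ge0$ whenever this energy is defined. The measures of finite energy form the space $\E$, with seminorm $\|\nu\|=\kappa(\nu,\nu)^{1/2}$. The positive measures in $\M$ and $\E$ supported by a closed set $F$ form the cones $\M^+(F)$ and $\E^+(F)$. We omit $F$ when $F=\X$.

A \emph{condenser} $\A=(A_i)_{i\in I}$ is a countable, locally finite family of nonempty closed sets, the \emph{plates}, with signs $\alpha_i=\pm1$. With $I^\pm=\{i:\alpha_i=\pm1\}$, the closed sets $A^\pm=\bigcup_{i\in I^\pm}A_i$ are required to be disjoint. The product $\M(\A)=\prod_i\M^+(A_i)$ is a Hausdorff space in the product of the vague topologies, called the \emph{$\A$-vague} topology. The energy and the vector potential of $\mu=(\mu^i)\in\M(\A)$ are
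\[
\kappa(\mu,\mu)=\sum_{i,j\in I}\alpha_i\alpha_j\kappa(\mu^i,\mu^j),\qquad
\kappa_\mu^i=\sum_{j\in I}\alpha_i\alpha_j\kappa(\cdot,\mu^j).
\]
As in~\cite{Z1,Z2}, a sum is called finite when it converges absolutely. Let $\E(\A)$ be the set of $\mu$ with finite energy.

Fix numbers $a_i>0$, continuous functions $g_i:A_i\to(0,\infty)$, and an external field $\f=(f_i)$. The \emph{admissible} class $\E_\f\data$ consists of those $\mu\in\E(\A)$ for which $\langle g_i,\mu^i\rangle=a_i$ for all $i$ and $\langle\f,\mu\rangle=\sum_i\langle f_i,\mu^i\rangle$ is finite. The \emph{Gauss variational problem} is to minimize
\[
G_\f(\mu)=\kappa(\mu,\mu)+2\langle\f,\mu\rangle
\]
over this class. The infimum is denoted by $G_\f\data$, and the set of minimizers, or \emph{equilibrium measures}, by $\mathcal G_\f\data$.

The main theorem of~\cite{Z1}, Theorem~8.1 there and Theorem~\ref{exist} below, gives conditions under which $\mathcal G_\f\data$ is nonempty and $\A$-vaguely compact. Its proof in~\cite{Z1} has four stages. The problem is reduced to compactly supported components (Lemma~6.1). A semimetric space of vector measures is shown to be complete (Theorem~9.1). The limits of minimizing nets are studied, and their compactness is obtained by iterated limits (Lemma~10.1). Finally, loss of mass is excluded by means of Fuglede's interior equilibrium measures of the sets $A_i\setminus K$, $K$ compact, and their strong convergence to zero (Lemma~10.2). The later papers~\cite{Z2,Z3,Z4} also rest on strong completeness.

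Our proof replaces these stages by two observations. First, on a sublevel set of $G_\f$, consistency of the kernel turns vague convergence into weak convergence, and a Hilbert seminorm is weakly l.s.c. Second, the hypotheses on a noncompact plate give $\langle g_i,\tau\rangle\le c\|\tau\|$ for compactly supported $\tau\in\E^+(A_i)$, and this inequality alone prevents loss of mass. The sublevel sets are therefore compact, which gives existence and compactness of the minimizers together.

Several ingredients are borrowed, and are proved again here. The map $R$ of Section~\ref{vector}, the separate energy bounds for its positive and negative parts, and the application of consistency to each part come from~\cite{Z1}. Fields of the mixed form~\eqref{field} appear for scalar measures in~\cite{Z4}. Compactness of sublevel sets is a standard device, used for logarithmic vector problems in~\cite{HK}. The best constant $c$ above is Fuglede's energy capacity of the function $g_i$, and Lemma~\ref{mass} is close in content to \cite[Lemma~10.2]{Z1} and to his results on quasicompactness~\cite{F3,F4}. The almost orthogonal selection in its proof is the Hilbert space argument for the Banach--Saks theorem~\cite{BS}. We have not seen that argument applied to this problem before.

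\section{Preliminaries: energy, capacity, consistent kernels}\label{prelim}

We use the following basic facts; see~\cite{B} and \cite[\S\S\,1, 2, 3.1]{F1}.

For $\psi\in\Phi(\X)$ the map $\nu\mapsto\langle\psi,\nu\rangle$ is vaguely l.s.c.\ on $\M^+$, and if $\psi\ge0$, then
\begin{equation}\label{sup}
\langle\psi,\nu\rangle=\sup\{\langle\varphi,\nu\rangle:\ \varphi\in\mathrm C_0(\X),\ 0\le\varphi\le\psi\}.
\end{equation}
A set of positive measures that is uniformly bounded on each compact set is vaguely relatively compact. For closed $F$, the cone $\M^+(F)$ is vaguely closed and is identified, together with its topology, with the cone of positive Radon measures on the space~$F$.

For $\nu,\nu_1\in\M^+$ we have $\kappa(\cdot,\nu)\in\Phi(\X)$ and $\kappa(\nu,\nu_1)=\langle\kappa(\cdot,\nu),\nu_1\rangle$. The energy is vaguely l.s.c.\ on $\M^+$. A measure lies in $\E$ exactly when its positive and negative parts do, and $\kappa(\cdot,\cdot)$ is a positive semidefinite bilinear form on $\E$. \emph{Strong} convergence and boundedness refer to $\|\cdot\|$. A net $\nu_s$ tends to $\nu$ \emph{weakly} if $\kappa(\nu_s,\sigma)\to\kappa(\nu,\sigma)$ for all $\sigma\in\E$. In that case $\|\nu\|\le\liminf\|\nu_s\|$ by the Cauchy--Schwarz inequality.

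The \emph{interior capacity} $C(E)$ of a set $E$ is the reciprocal of $\inf\|\tau\|^2$, taken over the probability measures $\tau\in\E^+$ with compact support in $E$. A property holds \emph{nearly everywhere} (n.e.) if it fails only on a set of interior capacity zero. A Borel set of interior capacity zero is null for every compactly supported $\tau\in\E^+$. Otherwise the restriction of $\tau$ to some compact subset of it would be a nonzero measure of finite energy.

The kernel is \emph{consistent} if it has the following property:
\begin{itemize}
\item[(C)] \emph{if a strongly bounded net in $\E^+$ tends to $\nu$ vaguely, then it tends to $\nu$ weakly.}
\end{itemize}
Here $\nu\in\E^+$ by lower semicontinuity of the energy. This is (C$_2$), one of the two equivalent forms of Fuglede's definition~\cite{F1,F2} adopted in \cite[Definition~2.1]{Z1}. We need no other form.

\section{Vector measures; their $R$-images and weighted energies}\label{vector}

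For $\mu\in\M(\A)$ put
\[
R\mu^\pm=\sum_{i\in I^\pm}\mu^i,\qquad R\mu=R\mu^+-R\mu^-.
\]
By local finiteness, $R\mu^\pm\in\M^+(A^\pm)$, and $\A$-vague convergence of $\mu$ implies vague convergence of $R\mu^\pm$. Local finiteness also shows that $I$ is finite when $\X$ is compact. For $\psi\in\Phi(\X)$,
\[
\langle\psi,R\mu^\pm\rangle=\sum_{i\in I^\pm}\langle\psi,\mu^i\rangle.
\]
This is clear for finite $I$. For infinite $I$ we have $\psi\ge0$, and we exchange the supremum in~\eqref{sup} with the supremum over finite partial sums. Applying this identity to $\kappa(x,\cdot)$ and to potentials of positive measures, we see that $\mu\in\E(\A)$ if and only if $R\mu^\pm\in\E^+$. For such $\mu$ and any $\sigma\in\E$ we also obtain
\begin{equation}\label{R}
\kappa(\mu,\mu)=\|R\mu\|^2,\qquad \kappa^i_\mu=\alpha_i\kappa(\cdot,R\mu),\qquad
\sum_{i\in I}\alpha_i\kappa(\sigma,\mu^i)=\kappa(\sigma,R\mu),
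\end{equation}
and the last series converges absolutely.

We consider external fields of the form
\begin{equation}\label{field}
f_i=\psi_i+\alpha_i\kappa(\cdot,\sigma),\qquad\text{where }\psi_i\in\Phi(\X),\ \sigma\in\E.
\end{equation}
This covers the three cases of~\cite{Z1}. Case~I is $\f=\kappa_\nu$ with $\nu\in\E(\A)$, which corresponds to $\psi_i=0$ and $\sigma=R\nu$. Case~II is $\psi_i=0$ for all $i$, and Case~III is $\sigma=0$.

The function $\Psi(\mu)=\sum_i\langle\psi_i,\mu^i\rangle$ maps $\M(\A)$ to $(-\infty,\infty]$. It is $\A$-vaguely l.s.c., since its terms are l.s.c.\ and are either nonnegative or finite in number. For $\mu\in\E(\A)$, \eqref{R} shows that $\langle\f,\mu\rangle$ is finite exactly when $\Psi(\mu)<\infty$, and that
\begin{equation}\label{G}
G_\f(\mu)=\|R\mu+\sigma\|^2-\|\sigma\|^2+2\Psi(\mu).
\end{equation}

\section{Equilibrium measures: existence, compactness, continuity}

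\subsection{Standing assumptions}

From now on $\kappa$ is consistent, $\f$ has the form~\eqref{field}, and $G_\f\data<\infty$. If $I^-\ne\varnothing$, we also assume, with $g_{i,\inf}=\inf_{A_i}g_i$, that
\begin{equation}\label{standing}
\sum_{i\in I}a_i\,g_{i,\inf}^{-1}<\infty\qquad\text{and}\qquad\sup_{A^+\times A^-}\kappa<\infty.
\end{equation}
These are the assumptions of \cite[Sect.~8.1]{Z1}, with the three cases merged.

\subsection{Statement on existence and compactness}

\begin{theorem}\label{exist}
Suppose that, for every $i\in I$,
\begin{itemize}
\item[\rm(a)] $g_i$ is bounded, or $g_i^{r_i}\le\kappa(\cdot,\omega_i)$ n.e.\ in $A_i$ for some $r_i\in(1,\infty)$ and $\omega_i\in\E$;
\item[\rm(b)] $A_i$ is compact, or $C(A_i)<\infty$.
\end{itemize}
Then $\mathcal G_\f\data$ is nonempty and $\A$-vaguely compact. Moreover, for every $t\in\mathbb R$ the set
\[
L_t=\{\mu\in\E_\f\data:\ G_\f(\mu)\le t\}
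\]
is $\A$-vaguely compact.
\end{theorem}

\subsection{Statement on continuity}

The next result is \cite[Theorem~8.2]{Z1}. It plays no part in the proof of Theorem~\ref{exist}, and is included because it follows by the same method. Let $\K=(K_i)$ range over the condensers with compact plates $K_i\subset A_i$, directed by inclusion. For admissible $\mu$ put $c_i(\mu)=\langle\kappa_\mu^i+f_i,\mu^i\rangle$. For minimizers these numbers are the \emph{equilibrium constants}.

\begin{theorem}\label{cont}
Under the hypotheses of Theorem~\ref{exist}, $\mathcal G_\f\dataK$ is nonempty for all large $\K$. Choose $\lambda_\K$ in this set, and let $\lambda\in\mathcal G_\f\data$. Then $(\lambda_\K)$ has $\A$-vague cluster points, all of them lie in $\mathcal G_\f\data$, and
\[
\|R\lambda_\K-R\lambda\|\to0,\qquad
\langle\f,\lambda_\K\rangle\to\langle\f,\lambda\rangle,\qquad
c_i(\lambda_\K)\to c_i(\lambda)\quad(i\in I).
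\]
\end{theorem}

\section{Conservation of $g$-mass under vague convergence}

In this section $F\subset\X$ is closed and noncompact, and $g:F\to(0,\infty)$ is continuous. In particular $\X$ is noncompact, so $\kappa\ge0$.

\begin{lemma}\label{linear}
Let $C(F)<\infty$. Suppose that $g$ is bounded, or that $g^r\le\kappa(\cdot,\omega)$ n.e.\ in $F$ for some $r>1$ and $\omega\in\E$. Then there is $c<\infty$ such that
\begin{equation}\label{key}
\langle g,\tau\rangle\le c\,\|\tau\|\quad\text{for all compactly supported }\tau\in\E^+(F).
\end{equation}
\end{lemma}

\begin{proof}
The definition of capacity gives $\tau(\X)\le C(F)^{1/2}\|\tau\|$, which settles the case of bounded $g$. In the other case $g\le1+g^r\le1+\kappa(\cdot,\omega)$ holds $\tau$-almost everywhere. Hence
\[
\langle g,\tau\rangle\le\tau(\X)+\kappa(\omega,\tau)\le\bigl(C(F)^{1/2}+\|\omega\|\bigr)\|\tau\|.\qedhere
\]
\end{proof}

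\begin{lemma}\label{mass}
Assume~\eqref{key}. Let a net $(\nu_s)\subset\E^+(F)$ tend vaguely to $\nu$, with $\|\nu_s\|\le M<\infty$ and $\langle g,\nu_s\rangle=a<\infty$ for all $s$. Then $\langle g,\nu\rangle=a$.
\end{lemma}

\begin{proof}
Lower semicontinuity gives $\langle g,\nu\rangle\le a$. Suppose that $\langle g,\nu\rangle<a-\delta$ for some $\delta>0$.

Given a compact $K\subset F$, take $\varphi\in\mathrm C_0(F)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$. Since $\langle g\varphi,\nu_s\rangle\to\langle g\varphi,\nu\rangle<a-\delta$, some $\nu_s$ satisfies $\int_{F\setminus K}g\,d\nu_s>\delta$. By inner regularity, its restriction $\tau_K$ to a suitable compact subset of $F\setminus K$ satisfies
\[
\langle g,\tau_K\rangle>\delta,\qquad\|\tau_K\|\le M.
\]
The second inequality holds because $\kappa\ge0$.

As $K$ increases through the compact subsets of $F$, the net $(\tau_K)$ tends to $0$ vaguely, and hence weakly by~(C). We can therefore pick $\tau_1,\tau_2,\dots$ from this net, one after another, so that $\kappa(\tau_1+\dots+\tau_{n-1},\tau_n)\le1$. Each new term increases the energy of the sum by at most $M^2+2$. Thus \eqref{key} gives
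\[
n\delta<\langle g,\tau_1+\dots+\tau_n\rangle\le c\,\|\tau_1+\dots+\tau_n\|\le c\sqrt{n(M^2+2)},
\]
which is false for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{exist}}\label{proof}

\emph{Step 1: energy bounds.} There is $b<\infty$ such that every admissible $\mu$ satisfies
\[
\Psi(\mu)\ge-b,\qquad\kappa(R\mu^+,R\mu^-)\le b.
\]
Both bounds come from $\mu^i(\X)\le a_i\,g_{i,\inf}^{-1}$. The first is trivial unless $\X$ is compact, and then $I$ is finite, each $g_{i,\inf}$ is positive, and each $\psi_i$ is bounded below. The second is trivial if $I^-=\varnothing$, and otherwise follows from~\eqref{standing}.

By~\eqref{G}, $G_\f\data>-\infty$, and $\|R\mu\|$ is bounded on $L_t$. Since
\[
\|R\mu^+\|^2+\|R\mu^-\|^2=\|R\mu\|^2+2\kappa(R\mu^+,R\mu^-),
\]
the seminorms $\|R\mu^\pm\|$ are bounded on $L_t$ as well.

\smallskip
\emph{Step 2: passage to the limit.} Take any net $(\mu_s)\subset L_t$. For nonempty compact $K\subset A_i$ we have $\mu_s^i(K)\le a_i/\min_Kg_i$. By Tychonoff's theorem we may pass to a subnet that tends $\A$-vaguely to some $\mu\in\M(\A)$. We must show that $\mu\in L_t$.

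The nets $(R\mu_s^\pm)$ are strongly bounded and tend vaguely to $R\mu^\pm$. Hence $R\mu^\pm\in\E^+$, that is, $\mu\in\E(\A)$, and (C) shows that $R\mu_s\to R\mu$ weakly. Therefore
\[
\|R\mu+\sigma\|\le\liminf_s\|R\mu_s+\sigma\|,\qquad\Psi(\mu)\le\liminf_s\Psi(\mu_s).
\]
By~\eqref{G}, $\langle\f,\mu\rangle$ is finite and $G_\f(\mu)\le t$.

\smallskip
\emph{Step 3: normalization.} If $A_i$ is compact, then $g_i\in\mathrm C_0(A_i)$, and $\langle g_i,\mu^i\rangle=a_i$ by vague convergence. If $A_i$ is not compact, then $\kappa\ge0$, so $\|\mu_s^i\|\le\|R\mu_s^+\|+\|R\mu_s^-\|$ is bounded. Lemmas~\ref{linear} and~\ref{mass} again give $\langle g_i,\mu^i\rangle=a_i$. Thus $\mu\in L_t$, and $L_t$ is compact.

\smallskip
Finally, $\mathcal G_\f\data$ is the intersection of the sets $L_t$ with $t>G_\f\data$. These are nested nonempty compact subsets of a Hausdorff space, so their intersection is nonempty and compact.\qed

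\begin{remark}
Hypotheses (a) and (b) can be replaced by a weaker one: \emph{for each $i$, inequality~\eqref{key} with $F=A_i$ and $g=g_i$ holds for the measures $\tau$ supported outside some compact set $K_0\subset A_i$.} One only has to take $K\supset K_0$ in Lemma~\ref{mass}.

In Cases I and II this condition is also necessary for all $L_t$ to be compact. If it fails for some $i$, then for every compact $K\subset A_i$ there is $\tau_K\in\E^+(A_i)$ supported outside $K$ with $\langle g_i,\tau_K\rangle=a_i$ and $\|\tau_K\|\le1$. Substitute $\tau_K$ for the $i$-th component of a fixed admissible measure. By~\eqref{G} the resulting net lies in a single $L_t$, but its $\A$-vague limit has $i$-th component zero.
\end{remark}

\section{Proof of Theorem~\ref{cont}}

We first compare minimizers. If $\mu$ is admissible, then so is $(\mu+\lambda)/2$. The parallelogram identity and the minimality of $\lambda$ give
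\begin{equation}\label{par}
\|R\mu-R\lambda\|^2\le2\bigl(G_\f(\mu)-G_\f(\lambda)\bigr).
\end{equation}
So any other minimizer $\lambda'$ satisfies $\|R\lambda'-R\lambda\|=0$, and hence $\langle\f,\lambda'\rangle=\langle\f,\lambda\rangle$. Next, \eqref{R} gives
\begin{equation}\label{ci}
c_i(\mu)=\alpha_i\kappa(R\mu+\sigma,\mu^i)+\langle\psi_i,\mu^i\rangle.
\end{equation}
Replace the single component $\lambda^i$ by $(1-h)\lambda^i+h\lambda'^{\,i}$, where $0\le h\le1$. The resulting measure is admissible. By~\eqref{G}, \eqref{ci} and $\|R\lambda'-R\lambda\|=0$, the derivative of its weighted energy at $h=0$ is $2(c_i(\lambda')-c_i(\lambda))$. This derivative is nonnegative, so $c_i(\lambda')=c_i(\lambda)$ by symmetry.

If $\X$ is compact, then $\A$ is itself the largest $\K$, and the theorem is proved. Assume therefore that $\X$ is noncompact, so that $\kappa\ge0$ and $\psi_i\ge0$.

For $n\ge1$ choose compact sets $K_i^n\subset A_i$ with $\int_{K_i^n}g_i\,d\lambda^i\ge a_in/(n+1)$. Let $\mu_n^i$ be the multiple of $\lambda^i|_{K_i^n}$ with $\langle g_i,\mu_n^i\rangle=a_i$. Then $\mu_n^i\le(1+1/n)\lambda^i$ and $\mu_n\to\lambda$ $\A$-vaguely. In particular,
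\[
\Psi(\mu_n)\le(1+1/n)\Psi(\lambda),\qquad\|R\mu_n^\pm\|\le(1+1/n)\|R\lambda^\pm\|.
\]
By~(C), $R\mu_n^\pm\to R\lambda^\pm$ weakly, and the bound on the seminorms makes this convergence strong. Hence $\limsup G_\f(\mu_n)\le G_\f(\lambda)$. The measure $\mu_n$ is admissible for every $\K$ with $K_i\supset K_i^n$ for all $i$, so $G_\f\dataK$ decreases to $G_\f\data$.

Theorem~\ref{exist} now applies to all large $\K$ and provides $\lambda_\K$. For each $t>G_\f\data$ the net $(\lambda_\K)$ is eventually in the compact set $L_t$, which proves the assertions about cluster points. By~\eqref{par}, $R\lambda_\K\to R\lambda$ strongly. Since $G_\f(\lambda_\K)\to G_\f(\lambda)$, it follows that $\langle\f,\lambda_\K\rangle\to\langle\f,\lambda\rangle$ and $\Psi(\lambda_\K)\to\Psi(\lambda)$.

Every subnet of $(\lambda_\K)$ has a further subnet $(\lambda_s)$ that lies in some $L_t$ and tends $\A$-vaguely to a minimizer $\lambda'$. As in Step~3, $(\lambda_s^i)$ is strongly bounded, so it tends weakly to $\lambda'^{\,i}$. Since $R\lambda_s\to R\lambda'$ strongly, the first term of~\eqref{ci} converges to its value at $\lambda'$. So does the second, because $\langle\psi_i,\mu^i\rangle$ and $\sum_{j\ne i}\langle\psi_j,\mu^j\rangle$ are both l.s.c.\ in $\mu$ and their sum $\Psi(\lambda_s)$ tends to $\Psi(\lambda')<\infty$. Thus $c_i(\lambda_s)\to c_i(\lambda')=c_i(\lambda)$. The first subnet was arbitrary, so $c_i(\lambda_\K)\to c_i(\lambda)$.\qed

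\begin{thebibliography}{99}

\bibitem{BS} S.~Banach and S.~Saks, Sur la convergence forte dans les champs $L^p$, \emph{Studia Math.} \textbf{2} (1930), 51--57.

\bibitem{B} N.~Bourbaki, \emph{Integration I}, Chapters 1--6, Springer, Berlin, 2004.

\bibitem{Fr} O.~Frostman, Potentiel d'\'equilibre et capacit\'e des ensembles, \emph{Medd. Lunds Univ. Mat. Sem.} \textbf{3} (1935), 1--118.

\bibitem{F1} B.~Fuglede, On the theory of potentials in locally compact spaces, \emph{Acta Math.} \textbf{103} (1960), 139--215.

\bibitem{F2} B.~Fuglede, Caract\'erisation des noyaux consistants en th\'eorie du potentiel, \emph{C. R. Acad. Sci. Paris} \textbf{255} (1962), 241--243.

\bibitem{F3} B.~Fuglede, Capacity as a sublinear functional generalizing an integral, \emph{Mat.-Fys. Medd. Danske Vid. Selsk.} \textbf{38} (1971), no.~7.

\bibitem{F4} B.~Fuglede, Symmetric function kernels and sweeping of measures, arXiv:1605.08660.

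\bibitem{HK} A.~Hardy and A.\,B.\,J.~Kuijlaars, Weakly admissible vector equilibrium problems, arXiv:1110.6800.

\bibitem{O} M.~Ohtsuka, On potentials in locally compact spaces, \emph{J. Sci. Hiroshima Univ. Ser. A-I} \textbf{25} (1961), 135--352.

\bibitem{ST} E.\,B.~Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{Z1} N.~Zorii, Equilibrium problems for infinite dimensional vector potentials with external fields, \emph{Potential Anal.} \textbf{38} (2013), 397--432; arXiv:0911.0901. Statement numbers refer to the arXiv version of November 2009.

\bibitem{Z2} N.~Zorii, Necessary and sufficient conditions for the solvability of the Gauss variational problem for infinite dimensional vector measures, arXiv:1207.0604.

\bibitem{Z3} N.~Zorii, Condensers with infinitely many touching Borel plates and minimum energy problems, arXiv:1903.08917.

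\bibitem{Z4} N.~Zorii, Minimum energy problems with external fields on locally compact spaces, arXiv:2207.14342.

\end{thebibliography}

\end{document}
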